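\documentclass[12pt]{amsproc}
\usepackage{amssymb}
\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\sc Lemma}
\newtheorem{proposition}[theorem]{\sc Proposition}
\newtheorem{corollary}[theorem]{\sc Corollary}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cH}{\mathcal H}
\newcommand{\cC}{\mathcal C}
\newcommand{\PSL}{\operatorname{PSL}}

\begin{document}
\title[Coverings of coprime commutators]
{Strong conciseness and coverings of coprime commutators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Commutators, conciseness, coverings, profinite groups}
\subjclass{20E18; 20F12; 20D25.}

\begin{abstract}
The coprime values of a multilinear commutator word $w$ in a profinite group $G$ are obtained by allowing, at each bracket of $w$, only powers of coprime orders of the two entries. They generate a term $w^*(G)$ of the lower Fitting series. We prove that if these values are covered by fewer than $2^{\aleph_0}$ cosets of countably many subgroups $H_i$, then an open subgroup of $w^*(G)$ is a product of finitely many normal subgroups, each contained in a conjugate of some $H_i$. In particular, $w^*(G)$ is virtually nilpotent, virtually soluble, of finite rank or periodic whenever the $H_i$ are nilpotent, soluble, of finite rank or periodic, respectively. The case $H_i=1$ gives strong conciseness of coprime commutators of every shape. We also treat coverings by fewer than $2^{\aleph_0}$ procyclic subgroups.
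\end{abstract}

\maketitle

\section{Introduction}

A group-word $w$ is strongly concise if, in every profinite group where it takes fewer than $2^{\aleph_0}$ values, these values generate a finite subgroup. The notion is due to Detomi, Klopsch and Shumyatsky \cite{DKS}, who showed that multilinear commutator words have this property. These are the words built from single variables by forming commutators $[u,v]$ of words with no variable in common. They include the lower central words $\gamma_k$ and the derived words $\delta_k$.

One can ask the same question about sets that are not defined by a word. The coprime commutators $[x,y]$, with $(|x|,|y|)=1$, generate the pronilpotent residual $\gamma_\infty(G)$ of a profinite group $G$. Detomi, Morigi and Shumyatsky \cite{DMS} proved that $\gamma_\infty(G)$ is finite if there are fewer than $2^{\aleph_0}$ of them. Their theorem has been extended in two directions. De las Heras, Pintonello and Shumyatsky \cite{HPS} obtained it for the higher coprime commutators $\gamma_k^*$ and $\delta_k^*$ introduced in \cite{Sh}. Acciarri and Shumyatsky \cite{AS} showed that $\gamma_\infty(G)$ is finite-by-procyclic if the coprime commutators are covered by countably many procyclic subgroups.

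Here we deal with coverings by cosets of arbitrary subgroups, and with coprime commutators of arbitrary shape. For a multilinear commutator word $w$ define the set $X_w(G)$ of \emph{coprime $w$-values} as follows. If $w$ is a variable, then $X_w(G)=G$. If $w=[u,v]$, then $X_w(G)$ consists of the commutators $[a,b]$ such that $a$ is a power of an element of $X_u(G)$, $b$ is a power of an element of $X_v(G)$, and $(|a|,|b|)=1$. As in \cite{HPS}, a power of $x$ is any element of the procyclic group $\langle x\rangle$. Let $w^*(G)$ be the closed subgroup generated by $X_w(G)$. For $w=\gamma_k$ and $w=\delta_k$ we get the $\gamma_k^*$-values and the $\delta_k^*$-values.

Put $h(w)=0$ if $w$ is a variable. Put $h([u,v])=\max\{h(u),h(v)\}$ if $h(u)\ne h(v)$, and $h([u,v])=h(u)+1$ otherwise. Thus $h(\gamma_k)=1$ for $k\ge2$, and $h(\delta_k)=k$. We will see that $w^*(G)=D_{h(w)}(G)$, where $D_0(G)=G$ and $D_{j+1}(G)=\gamma_\infty(D_j(G))$. Our main result is the following.

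\begin{theorem}\label{main}
Let $w$ be a multilinear commutator word, and let $H_1,H_2,\dots$ be subgroups of a profinite group $G$. Suppose that $X_w(G)$ is covered by fewer than $2^{\aleph_0}$ left cosets of these subgroups. Then there are an open normal subgroup $N$ of $G$ and normal subgroups $L_1,\dots,L_s$ of $N$, each contained in a conjugate of some $H_i$, such that $L_1\cdots L_s$ is an open subgroup of $w^*(G)$.
\end{theorem}

\begin{corollary}\label{classes}
Let $\cC$ be a class of profinite groups closed under taking subgroups and products of two normal $\cC$-subgroups. Then $w^*(G)$ is virtually in $\cC$ if and only if $X_w(G)$ is covered by fewer than $2^{\aleph_0}$ left cosets of countably many $\cC$-subgroups.
\end{corollary}

For the class of trivial groups this says that $w^*(G)$ is finite whenever $|X_w(G)|<2^{\aleph_0}$, which contains the main theorem of \cite{DMS} and both theorems of \cite{HPS}. Other admissible classes are those of nilpotent groups, soluble groups, periodic groups, groups of finite exponent and groups of finite rank. For these the result appears to be new even when $w=[x,y]$. For ordinary $w$-values, countably many cosets and classes that are also closed under quotients, the corresponding statement was proved in \cite{DMScosets}.

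If the covering consists of subgroups, the conclusion can be sharpened.

\begin{theorem}\label{subgroups}
Let $w$ be a multilinear commutator word of weight at least two and $G$ a profinite group.
\begin{enumerate}
\item[(a)] The group $w^*(G)$ is finite-by-nilpotent if and only if $X_w(G)$ is covered by countably many nilpotent subgroups.
\item[(b)] If $X_w(G)$ is covered by fewer than $2^{\aleph_0}$ procyclic subgroups, then $w^*(G)$ is finite-by-procyclic. If in addition $h(w)\ge2$, then $w^*(G)$ is finite.
\end{enumerate}
\end{theorem}

Part (a) is the coprime analogue of a result of \cite{DMSnilp}. Part (b) extends the theorem of \cite{AS} to all $w$ and to coverings by fewer than $2^{\aleph_0}$ subgroups. The proofs do not use the theorems of \cite{DMS,HPS,AS}. They depend on Thompson's list of minimal simple groups, but not on the full classification of finite simple groups.

It is natural to try to allow fewer than $2^{\aleph_0}$ subgroups, rather than countably many, in Corollary \ref{classes}. We show in Proposition \ref{independent} that the resulting statement is independent of ZFC. We do not know whether it is provable for particular classes, such as that of nilpotent groups.

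\section{Preliminaries}

Subgroups are closed, homomorphisms are continuous, and generation is topological unless stated otherwise. We use freely the profinite forms of the standard facts on coprime action and Sylow bases \cite{RZ,Rob}. We also use three classical results (see \cite{Rob}). By the theorems of Schur and Baer, if $Z_d(G)$ has finite index, then $\gamma_{d+1}(G)$ is finite. By Dicman's lemma, a finite normal set of elements of finite order generates a finite subgroup. By Fitting's theorem, a product of two normal nilpotent subgroups is nilpotent.

Let $\mathbb P$ be the set of primes. For $\pi\subseteq\mathbb P$ we write $x_\pi$ for the $\pi$-part of an element $x$, and $V_\pi$ for the Hall $\pi$-subgroup of a pronilpotent group $V$. The map $(x,\pi)\mapsto x_\pi$ is continuous when $2^{\mathbb P}$ has the product topology.

Let $\cH$ be a family of subgroups of a profinite group $G$. We call a closed set $X\subseteq G$ \emph{$\cH$-scattered} if every nonempty closed subset of $X$ has a nonempty relatively open subset lying in a left coset of a member of $\cH$. In that case every continuous map from a nonempty compact space to $X$ sends some nonempty open set into such a coset.

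The first lemma is a Cantor set argument in the spirit of \cite[Section 2]{DKS}.

\begin{lemma}\label{cantor}
Let $X$ be a closed subset of a profinite group $G$.
\begin{enumerate}
\item[(a)] If $X$ is covered by fewer than $2^{\aleph_0}$ left cosets of subgroups $H_1,H_2,\dots$, then $X$ is $\{H_1,H_2,\dots\}$-scattered.
\item[(b)] If $X$ is covered by fewer than $2^{\aleph_0}$ procyclic subgroups, then every nonempty closed subset of $X$ has a nonempty relatively open subset that generates a procyclic subgroup.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that the conclusion fails for a nonempty closed set $S\subseteq X$. We will choose nonempty clopen subsets $S_\sigma$ of $S$, indexed by finite binary strings, with $S_{\sigma0}\cup S_{\sigma1}\subseteq S_\sigma$. For each infinite binary sequence $\alpha$, let $x_\alpha$ lie in all the sets indexed by initial segments of $\alpha$. It suffices to arrange that a member of the covering contains $x_\alpha$ for at most one $\alpha$.

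(a) Let $U_1,U_2$ be nonempty clopen subsets of $S$, let $i\ge1$, and let $b\in U_2$. There is $a\in U_1\setminus bH_i$. If the open normal subgroup $N$ is small enough, no left coset of $H_i$ meets both $U_1\cap aN$ and $U_2\cap bN$. By finitely many such steps we can ensure that no left coset of any of $H_1,\dots,H_n$ meets two of the sets indexed by strings of length $n$.

(b) A set generates a procyclic group if every two of its elements do, as one sees by considering $p$-parts in finite quotients. Hence $S_\sigma$ contains elements $a,b$ whose images in some finite quotient $G/N$ generate a noncyclic group. Take $S_{\sigma0}=S_\sigma\cap aN$ and $S_{\sigma1}=S_\sigma\cap bN$.
\end{proof}

An \emph{ideal} of $G$ is a nonempty family $\cI$ of normal subgroups which is closed under products and contains every normal subgroup having finite image in $G/K$ for some $K\in\cI$. The ideal generated by a family of normal subgroups consists of the normal subgroups that are finite modulo a product of finitely many members of the family.

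\begin{lemma}\label{ideal}
Let $\cI$ be an ideal of a profinite group $G$, and let $X$ be a closed normal $\cI$-scattered subset.
\begin{enumerate}
\item[(a)] For $K\in\cI$, the image of $X$ in $G/K$ is scattered with respect to the ideal $\{L/K: K\le L\in\cI\}$.
\item[(b)] If $g_1,\dots,g_r$ lie in the abstract subgroup generated by $X$, then there are an open normal subgroup $N$ and $K\in\cI$ such that all the $g_i$ centralize $N$ modulo $K$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $\bar S$ be a nonempty closed subset of the image. By compactness and Zorn's lemma there is a minimal closed set $S\subseteq X$ mapping onto $\bar S$. Let $U$ be a nonempty open subset of $S$ lying in a coset of a member of $\cI$. The complement in $\bar S$ of the image of $S\setminus U$ is open, nonempty by minimality, and contained in the image of $U$.

(b) It is enough to consider a single element $x\in X$. The map $g\mapsto x^g$ is constant modulo some $K\in\cI$ on a coset $gN$ of an open normal subgroup. Thus $x^g$, and hence $x$, centralizes $N$ modulo $K$.
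\end{proof}

The next lemma is due to Khukhro and Shumyatsky (see \cite[Section 2]{HPS}). We include a proof.

\begin{lemma}\label{repeat}
Suppose that an element $t$ of a profinite group normalizes a pronilpotent subgroup $P$, and $(|P|,|t|)=1$. Then for every $s\in P$ there is $s_1\in P$ with $[s,t]=[[s_1,t],t]$.
\end{lemma}

\begin{proof}
By compactness we may assume that the group is finite. It suffices to show that $x\mapsto[x,t]$ is injective on $I=\{[s,t]:s\in P\}$. Let $x,y\in I$ and $[x,t]=[y,t]$. Then $c=yx^{-1}$ commutes with $t$, and $c\in Z(P)$ by induction on $|P|$. With $n=|t|$ we have $zz^t\cdots z^{t^{n-1}}=1$ for all $z\in I$. Applying this to $x$ and to $y=cx$ gives $c^n=1$, so $c=1$.
\end{proof}

\begin{lemma}\label{finite}
Suppose that a pro-$p'$ subgroup $A$ of a profinite group normalizes a pro-$p$ subgroup $P$ and centralizes an open normal subgroup $Q$ of $P$. Then $[P,A]$ is finite.
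\end{lemma}

\begin{proof}
The centralizer of $Q$ in $PA$ is normal and contains $A$, so it contains $R=[P,A]$. Hence $R\cap Q$ is an open central subgroup of $R$, and $R'$ is finite. Since $R=[R,A]$, the group $A$ has no nontrivial fixed points on $R/R'$. Therefore $R\cap Q\le R'$.
\end{proof}

\section{Coprime commutators}\label{values}

In this section we exhibit two supplies of coprime $w$-values, one detecting insolubility and the other adapted to prosoluble groups.

An induction on $w$ shows that $X_w(G)$ is a closed normal subset of $G$ contained in $D_{h(w)}(G)$, and that $X_w(H)\subseteq X_w(G)$ for $H\le G$. Moreover, $X_w(G)$ maps onto $X_w(G/K)$ for every normal subgroup $K$. Indeed, to lift a commutator of a $\pi$-element and a $\pi'$-element, lift the two entries inductively and then take their $\pi$-part and $\pi'$-part.

An element of a free profinite group of rank $r$ defines a continuous map $G^r\to G$ on every profinite group $G$, and these maps commute with homomorphisms. We call such elements profinite words. The use of minimal simple groups below follows \cite{Sh}; the point here is that two fixed words suffice.

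\begin{lemma}\label{words}
For each multilinear commutator word $w$ there are two profinite words whose values in any profinite group $G$ lie in $X_w(G)$, and which cannot both vanish on $G$ unless $G$ is prosoluble.
\end{lemma}

\begin{proof}
We use two partitions $(\pi_i)_{i\in\mathbb Z/m\mathbb Z}$ of $\mathbb P$. For $m=2$ let $\pi_0=\{2\}$ and $\pi_1=\{2\}'$. For $m=3$ let $\pi_0=\{2\}$, $\pi_1=\{2,3\}'$ and $\pi_2=\{3\}$. For either partition, set $\theta_{x,i}=x$ if $x$ is a variable, and
$$\theta_{[u,v],i}=[(\theta_{u,i})_{\pi_i},(\theta_{v,i-1})_{\pi_{i-1}}].$$
The values of $\theta_{w,i}$ are coprime $w$-values. Our two words are $\theta_{w,0}$ for $m=2$ and for $m=3$.

A profinite group that is not prosoluble has a section $S$ that is a minimal simple group. It is enough to find, for one of the two partitions, nonempty sets $C_i$ of nontrivial $\pi_i$-elements of $S$ such that
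\begin{equation}\label{cycle}
C_i\subseteq\{[a,b]:a\in C_i,\ b\in C_{i-1}\}\quad\text{for all } i\in\mathbb Z/m\mathbb Z.
\end{equation}
For then, by induction on $w$, every element of $C_i$ is a value of $\theta_{w,i}$.

By \cite{Th}, $S$ is one of $\PSL_2(2^p)$, $\operatorname{Sz}(2^p)$, $\PSL_2(3^p)$, $\PSL_2(p)$ and $\PSL_3(3)$, where $p$ is a prime, odd in the second and third cases and greater than $3$ in the fourth. Each of these groups has a single class of involutions, which we take as $C_0$. Note that if $b$ acts on a finite abelian group $A$ without nontrivial fixed points, then $a\mapsto[a,b]$ permutes $A\setminus\{1\}$.

Suppose first that $S\ne\PSL_2(3^p)$. Then $S$ has a nontrivial cyclic subgroup $B$ of odd order which is inverted by an involution and acts fixed-point-freely on a nontrivial elementary abelian $2$-subgroup. In $\PSL_2(2^p)$ and $\operatorname{Sz}(2^p)$, take $B$ of order $2^p-1$, acting on the centre of a Sylow $2$-subgroup. In $\PSL_2(p)$ and $\PSL_3(3)$, take $B$ of order $3$ in a subgroup $A_4$; in the latter group we choose this $A_4$ inside the group $S_4$ of monomial matrices. Let $C_1$ consist of the conjugates of the nontrivial elements of $B$. Then \eqref{cycle} holds with $m=2$.

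Now let $S=\PSL_2(3^p)$. Its split torus $B$ has order $(3^p-1)/2$, which is prime to $6$. It is inverted by an involution and acts fixed-point-freely on an abelian Sylow $3$-subgroup. Also, $S$ contains $A_4$. Let $C_1$ consist of the conjugates of the nontrivial elements of $B$, and $C_2$ of the elements of order $3$. Then \eqref{cycle} holds with $m=3$.
\end{proof}

Next let $G$ be prosoluble, and write $D_j=D_j(G)$. As in \cite[Section 3]{HPS}, we fix a Sylow basis of $G$, intersect it with $D_j$, and let $T_j$ be the normalizer in $D_j$ of the resulting Sylow basis of $D_j$. Then $T_j$ is pronilpotent, $D_j=T_jD_{j+1}$, and $T_i$ normalizes $T_j$ for $i\le j$. Thus $B_j=T_0\cdots T_j$ is a subgroup in which $T_j$ is normal, and $G=B_jD_{j+1}$.

Set $E_0=T_0$. For $j\ge1$, let $E_j$ be the set of all $B_j$-conjugates of the elements
$$[v_\pi,t_{\pi'}],\qquad v\in T_j,\quad t\in E_{j-1},\quad \pi\subseteq\mathbb P.$$
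This is a closed normal subset of $B_j$ contained in $T_j$. Put $Y_j=\langle E_j\rangle$. This notation will be kept whenever $G$ is prosoluble.

\begin{lemma}\label{tower}
Let $G$ be a prosoluble group.
\begin{enumerate}
\item[(a)] We have $D_j=Y_jD_{j+1}$, and $D_j$ is the normal closure of $E_j$ in $G$.
\item[(b)] We have $E_j\subseteq X_w(G)$ whenever $j\ge h(w)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The equality is clear for $j=0$. Let $j\ge1$ and assume that $D_{j-1}=Y_{j-1}D_j$. The subgroup $Y_jD_{j+1}$ is normal in $G=B_jD_{j+1}$, and we factor it out. Now $D_j=T_j$ is pronilpotent, and $t_q$ centralizes its Hall $q'$-subgroup for all $t\in E_{j-1}$ and all primes $q$. These elements $t_q$ generate the Sylow $q$-subgroup of the pronilpotent group $Y_{j-1}$. Hence $D_{j-1}=Y_{j-1}D_j$ is pronilpotent and $D_j=1$ in the quotient. This proves the equality. Modulo the normal closure of $E_j$, the prosoluble group $D_j$ equals its own pronilpotent residual, and so is trivial.

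(b) We use induction on $w$, the case of a variable being clear. Let $w=[u,v]$, so that $j\ge1$. Both $h(u)$ and $h(v)$ are at most $j$, and one of them is at most $j-1$. Let $y=[s,t]$, where $s$ is a $\pi$-element of $T_j$ and $t$ is the $\pi'$-part of an element of $E_{j-1}$. By Lemma \ref{repeat}, $y=[y_1,t]$ for some $\pi$-element $y_1\in E_j$. If $h(v)\le j-1$, then $y\in X_w(G)$ by induction. If $h(u)\le j-1$, then $y^{-1}=[t,y_1]\in X_w(G)$. This suffices, because $[s,t]^{-1}=[s^{-1},t]^s$ shows that $E_j$ is closed under inversion.
\end{proof}

For $\gamma_k$ and $\delta_k$ the following was proved in \cite{Sh}.

\begin{proposition}\label{residual}
For every profinite group $G$ and every multilinear commutator word $w$ we have $w^*(G)=D_{h(w)}(G)$.
\end{proposition}

\begin{proof}
One inclusion was noted above. For the other we may assume that $w^*(G)=1$. Then $G$ is prosoluble by Lemma \ref{words}, and $D_{h(w)}(G)=1$ by Lemma \ref{tower}.
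\end{proof}

\section{Coverings by cosets}

We begin with prosoluble groups. Let $j\ge1$, let $W$ be an open subgroup of $T_j$ that is normal in $B_j$, and let $K$ be a normal subgroup of $B_j$. Define
$$Z(W,K)=\{y\in T_{j-1}: [W_p,y_q]\le K\text{ for all primes }p\ne q\}.$$
Since $T_{j-1}$ is pronilpotent, this is the product over all $q$ of the centralizers of $W_{q'}K/K$ in the Sylow $q$-subgroup of $T_{j-1}$. In particular, it is a normal subgroup of $B_{j-1}$. It grows when $W$ is decreased or $K$ is increased.

The next result is the heart of the argument. It is stated for arbitrary ideals because the inductive step replaces the given ideal by one generated by subgroups $Z(W,K)$.

\begin{proposition}\label{induction}
Let $G$ be prosoluble, and let $\cI$ be an ideal of $B_j$. Then $Y_j\in\cI$ under either of the following conditions.
\begin{enumerate}
\item[(a)] The set $E_j$ is $\cI$-scattered.
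\item[(b)] We have $j\ge1$, and every nonempty closed subset of $E_{j-1}$ has a nonempty relatively open subset contained in some $Z(W,K)$ with $K\in\cI$.
\end{enumerate}
\end{proposition}

\begin{proof}
We use induction on $j$. If $j=0$, then (a) says that a nonempty open subset of $B_0$ lies in a coset of some $K\in\cI$. So $K$ is open and $Y_0=B_0\in\cI$. Let $j\ge1$ and put $V=T_j$.

We first show that (a) implies (b). Let $S\subseteq E_{j-1}$ and $\Pi\subseteq2^{\mathbb P}$ be nonempty and closed. Consider the map
$$S\times V\times\Pi\to E_j,\qquad (t,v,\pi)\mapsto[v_\pi,t_{\pi'}].$$
It is constant modulo some $K\in\cI$ on a nonempty set $U\times aW\times\Pi_0$, where $U$ is clopen in $S$, $\Pi_0$ is open in $\Pi$, and $W$ is an open subgroup of $V$ normal in $B_j$. For $x\in W_\pi$ we have $(xa)_\pi=xa_\pi$ and
$$[xa_\pi,t_{\pi'}]=[x,t_{\pi'}]^{a_\pi}[a_\pi,t_{\pi'}].$$
Therefore
\begin{equation}\label{local}
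[W_\pi,t_{\pi'}]\le K\quad\text{for all }t\in U\text{ and }\pi\in\Pi_0.
\end{equation}

Apply this with $\Pi=2^{\mathbb P}$. Then $\Pi_0$ contains $\{\pi:\pi\cap\sigma=\tau\}$ for some finite sets $\tau\subseteq\sigma\subseteq\mathbb P$. Taking $\pi=\tau\cup\{p\}$ in \eqref{local}, we get $[W_p,t_q]\le K$ for all $t\in U$ and all distinct primes $p,q\notin\sigma$. For each $r\in\sigma$ we repeat the argument twice, with $\Pi$ the single point $\{r\}$ and the single point $\{r\}'$, each time using the current set $U$ in place of $S$. This takes care of the pairs with $p=r$ and with $q=r$. Let $W$ be the intersection of the finitely many open subgroups obtained, and $K$ the product of the corresponding members of $\cI$. The final set $U$ is open in $S$ and lies in $Z(W,K)$, so (b) holds.

Now assume (b). Let $\cJ$ be the ideal of $B_{j-1}$ generated by the subgroups $Z(W,K)$ with $K\in\cI$. Any finitely many of these subgroups are contained in another one. Since $E_{j-1}$ is $\cJ$-scattered, the induction hypothesis shows that $Y=Y_{j-1}$ meets some $Z(W,K)$ in an open subgroup. The group $Y$ is generated by this open subgroup and finitely many elements of $E_{j-1}$. By (b), applied to singletons, each of these elements also lies in a subgroup of the form $Z(W,K)$. Hence $Y\le Z(W,K)$ for suitable $W$ and $K\in\cI$.

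Thus $Y_{p'}$ centralizes $W_p$ modulo $K$, for every $p$. The image of $[V_p,Y_{p'}]$ modulo $K$ is finite by Lemma \ref{finite}, and it is trivial unless $p$ divides $|V:W|$. The subgroup $\prod_p[V_p,Y_{p'}]$ is normal in $B_j$ and contains $E_j$. So $Y_j$ is finite modulo $K$, and $Y_j\in\cI$.
\end{proof}

To reduce to the prosoluble case we turn a coset identity into a law by choosing coset representatives with finitely many conjugates, a device familiar from \cite{DKS}.

\begin{lemma}\label{reduction}
Let $\cI$ be an ideal of a profinite group $G$ such that $X_w(G)$ is $\cI$-scattered. Then $G/M$ is prosoluble for some $M\in\cI$.
\end{lemma}

\begin{proof}
Put $D=w^*(G)$, and let $\theta=\theta(x_1,\dots,x_r)$ be one of the words of Lemma \ref{words}. It maps $D^r$ into $X_w(G)$. So there are $K\in\cI$, an open normal subgroup $N$ of $G$, and $g_1,\dots,g_r\in D$ such that $\theta$ is constant modulo $K$ on $g_1(D\cap N)\times\dots\times g_r(D\cap N)$.

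The abstract subgroup generated by $X_w(G)$ is dense in $D$, so we may choose the $g_i$ in it. By Lemma \ref{ideal}(b), after decreasing $N$ and increasing $K$ we may assume that they centralize $N$ modulo $K$. For $n_1,\dots,n_r\in D\cap N$ we then have, modulo $K$,
$$\theta(g_1,\dots,g_r)\equiv\theta(g_1n_1,\dots,g_rn_r)\equiv\theta(g_1,\dots,g_r)\,\theta(n_1,\dots,n_r).$$
Hence $\theta$ vanishes on the image of $D\cap N$ in $G/K$. Choosing $N$ and $K$ to serve for both words, we find that this image is prosoluble.

Take finitely many elements of $X_w(G)$ that generate $D$ modulo $D\cap N$. Increasing $K$ again, we may assume that they centralize an open normal subgroup of $G/K$. Their normal closure $R$ in $G/K$ is then central-by-finite. So $R'=M/K$ is finite and $M\in\cI$. The image of $D$ in $G/M$ is the product of two normal prosoluble subgroups. Since $G/D$ is prosoluble by Lemma \ref{words}, so is $G/M$.
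\end{proof}

\begin{proposition}\label{key}
Let $\cI$ be an ideal of a profinite group $G$ such that $X_w(G)$ is $\cI$-scattered. Then $w^*(G)\in\cI$.
\end{proposition}

\begin{proof}
By Lemmas \ref{reduction} and \ref{ideal}(a) we may assume that $G$ is prosoluble. Put $h=h(w)$. By Lemma \ref{tower}(b), $E_h$ is scattered with respect to the ideal of $B_h$ generated by the subgroups $K\cap B_h$ with $K\in\cI$. Proposition \ref{induction} shows that $Y_h$ is finite modulo some $K\in\cI$. Thus the image of $E_h$ in $G/K$ consists of finitely many elements of finite order. By Lemma \ref{ideal}(b) we can increase $K$ so that each of them has finitely many conjugates. By Dicman's lemma their normal closure is finite. This normal closure is the image of $D_h=w^*(G)$.
\end{proof}

It remains to pass from normal subgroups to arbitrary ones.

\begin{proposition}\label{general}
Let $\cH$ be any family of subgroups of a profinite group $G$ such that $X_w(G)$ is $\cH$-scattered. Then there are an open normal subgroup $N$ of $G$ and normal subgroups $L_1,\dots,L_s$ of $N$, each contained in a conjugate of a member of $\cH$, such that $L_1\cdots L_s$ is an open subgroup of $w^*(G)$.
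\end{proposition}

\begin{proof}
Intersecting the members of $\cH$ with $D=w^*(G)$, we may assume that they lie in $D$. Call a subgroup admissible if it is a normal subgroup of an open normal subgroup of $G$ and lies in a conjugate of a member of $\cH$. Let $\cI$ be the ideal generated by the normal closures of the admissible subgroups.

Let $S$ be a nonempty closed subset of $X_w(G)$, and consider the map $(x,g)\mapsto x^g$ on $S\times G$. There are a nonempty open subset $U$ of $S$, an element $g$ and an open normal subgroup $N_0$ such that the set $U^{gN_0}$ lies in a left coset of some $H\in\cH$. Shrinking $U$, we may assume that it lies in a coset of $N_0$. Then
$$L=\langle a^{-1}b: a,b\in U^{gN_0}\rangle$$
is contained in $H\cap N_0$ and is normalized by $N_0$. So $L$ is admissible, and $U$ lies in a coset of its normal closure. We have shown that $X_w(G)$ is $\cI$-scattered.

By Proposition \ref{key}, some product $K_1\cdots K_n$ of normal closures of admissible subgroups is open in $D$. Each $K_i$ is a product of finitely many admissible subgroups, all normal in one open normal subgroup $N_i$ of $G$. Let $N=\bigcap_iN_i$, and let $L_1,\dots,L_s$ be the intersections of all these admissible subgroups with $N$. Those coming from $K_i$ are normal in $N_i$, so their product is open in $K_i$. It therefore contains an open subgroup of $K_i$ that is normal in $G$. Hence $L_1\cdots L_s$ is open in $K_1\cdots K_n$, and so in $D$.
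\end{proof}

\begin{proof}[Proof of Theorem \ref{main} and Corollary \ref{classes}]
The theorem follows from Lemma \ref{cantor}(a) and Proposition \ref{general}. If all the $H_i$ belong to $\cC$, then so do the subgroups $L_1,\dots,L_s$ and their product. Conversely, if $w^*(G)$ has an open $\cC$-subgroup, then finitely many of its cosets cover $X_w(G)$.
\end{proof}

\begin{proposition}\label{independent}
The statement obtained from Corollary \ref{classes} by deleting the words ``countably many'' is independent of ZFC, provided that ZFC is consistent.
\end{proposition}

\begin{proof}
Under the continuum hypothesis the statement is Corollary \ref{classes} itself. On the other hand, in the iterated Sacks model $2^{\aleph_0}=\aleph_2$, and there is a family $\mathcal F$ of $\aleph_1$ sequences $(F_n)_{n\ge1}$ of sets of integers, with $|F_n|\le2^n$, such that every sequence of integers belongs to $\prod_nF_n$ for some $(F_n)\in\mathcal F$. This is the Sacks property; see \cite{BJ}. We work in this model.

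Let $p_n$ be the $n$th odd prime and $V_n$ an elementary abelian $p_n$-group of rank $3^n$. Let $G$ be the extension of $V=\prod_nV_n$ by the inverting automorphism, so that $\gamma_\infty(G)=V$. Let $\cC$ be the class of pronilpotent groups whose Sylow $p_n$-subgroup has rank $O(2^n)$. It is closed under subgroups and normal products. Enumerating each $V_n$, we obtain from $\mathcal F$ a covering of $V$ by $\aleph_1$ subgroups $\prod_n\langle F_n\rangle$, all in $\cC$. But no open subgroup of $V$ belongs to $\cC$.
\end{proof}

\section{Coverings by subgroups}

In this section we prove Theorem \ref{subgroups}.

\begin{lemma}\label{fbn}
Let $G$ be a profinite group such that $D=w^*(G)$ is virtually nilpotent. Suppose that for each $x\in X_w(G)$ there is an open normal subgroup $N$ of $G$ with $\langle x^N\rangle$ nilpotent. Then some term of the lower central series of $D$ is finite.
\end{lemma}

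\begin{proof}
Let $M$ be an open nilpotent subgroup of $D$ that is normal in $G$, and put $n=|D:M|$. Choose $x_1,\dots,x_s\in X_w(G)$ representing all cosets of $M$ that meet $X_w(G)$. Choose $N$ so that all the subgroups $\langle x_i^N\rangle$ are nilpotent, and let $M_0=M\cap N$. By Fitting's theorem, each $M_0\langle x_i^N\rangle$ is nilpotent, of class at most $c$, say.

Let $A$ be a factor of the finite series $M_0\ge[M_0,M]\ge[M_0,M,M]\ge\cdots$, written additively. It is a $G$-module on which $M$ acts trivially. Each $x\in X_w(G)$ acts on $A$ as some $x_i$ does, so $(x-1)^c=0$ and $x^n=1$ on $A$. The second relation makes $n(x-1)$ a multiple of $(x-1)^2$, whence $n^c(x-1)=0$. Thus $D$ centralizes $n^cA$.

The group $A/n^cA$ has finitely many nontrivial Sylow subgroups, each of finite exponent. Let $\bar G$ be the group induced by $G$ on the Sylow $p$-subgroup. The elements of $X_w(\bar G)$ act unipotently and so are $p$-elements. If $w'$ is a copy of $w$ in new variables, it follows that $X_{[w,w']}(\bar G)$ is trivial. By Proposition \ref{residual}, $w^*(\bar G)$ is pronilpotent. As it is finite and generated by $p$-elements, it is a $p$-group. It therefore acts nilpotently on any abelian group of $p$-power exponent.

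So $D$ acts nilpotently on each factor $A$. Hence $M_0\le Z_d(D)$ for some $d$, and Baer's theorem applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{subgroups}]
Put $D=w^*(G)$ and $h=h(w)\ge1$.

(a) Suppose that $X_w(G)$ is covered by countably many nilpotent subgroups. Then $D$ is virtually nilpotent by Corollary \ref{classes}. For $x\in X_w(G)$, Baire's theorem gives a coset $gN$ of an open normal subgroup such that $x^{gN}$ lies in one of the covering subgroups. So $\langle x^N\rangle$ is nilpotent, and Lemma \ref{fbn} applies. Conversely, if $\gamma_{d+1}(D)$ is finite, an open normal subgroup of $D$ meeting it trivially lies in $Z_d(D)$. Then finitely many nilpotent subgroups $\langle g\rangle Z_d(D)$ cover $D$.

(b) By Lemma \ref{cantor}(b) and Proposition \ref{general}, $D$ is finitely generated and virtually nilpotent. Applying Lemma \ref{cantor}(b) to conjugacy classes, we see that the hypothesis of Lemma \ref{fbn} holds. The covering passes to quotients, so we may factor out a finite normal subgroup and assume that $D$ is nilpotent.

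If $D/D'$ is virtually procyclic, then it is finite-by-procyclic. In that case $D$ is generated by one element together with finitely many elements of finite order modulo $D'$. All factors $\gamma_i(D)/\gamma_{i+1}(D)$ with $i\ge2$ are then finite, so $D'$ is finite. Hence we may assume that $D$ is abelian, and we must show that it is virtually procyclic, and finite if $h\ge2$.

Now $G$ is prosoluble and $D_{h+1}=1$. By Lemma \ref{tower}(a), $D=T_h=Y_h$; we denote this group by $V$. Consider the finite-dimensional vector spaces $M_p=V_p/V_p^p$ and $\widetilde M_p=V_p\otimes_{\mathbb Z_p}\mathbb Q_p$. A pro-$p'$ subgroup of $G$ acts on each of them semisimply, through a finite quotient. We claim that for every $t\in E_{h-1}$
\begin{equation}\label{rankone}
\begin{aligned}
&\dim[\widetilde M_p,t_{p'}]\le1\quad\text{for all }p,\\
&\dim[M_p,t_{p'}]\le1\quad\text{for all but finitely many }p.
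\end{aligned}
\end{equation}

For each $\pi$, the subgroup $[V_\pi,t_{\pi'}]$ consists of elements of $E_h\subseteq X_w(G)$. It is therefore virtually procyclic by Lemma \ref{cantor}(b). Taking $\pi=\{p\}$ gives the first inequality. Suppose that the second fails for infinitely many $p$. Since $[M_p,t_{p'}]$ is the sum of the spaces $[M_p,t_q]$ with $q\ne p$, for each such $p$ there is a set $\sigma_p$ of at most two primes, different from $p$, with $\dim[M_p,t_{\sigma_p}]\ge2$. Form $\pi$ by including each prime independently with probability $1/2$. The event that $p\in\pi$ and $\sigma_p\cap\pi=\emptyset$ has probability at least $1/8$. By Fatou's lemma, infinitely many of these events occur for some $\pi$. Then $[V_\pi,t_{\pi'}]$ has infinitely many Sylow subgroups that are not procyclic. This contradiction proves \eqref{rankone}.

Suppose that $h\ge2$. Every $t\in E_{h-1}$ lies in $G'$, so $t_{p'}$ acts on $M_p$ and $\widetilde M_p$ with determinant $1$. A semisimple transformation $g$ of determinant $1$ cannot have $\operatorname{rank}(g-1)=1$. So the dimensions bounded in \eqref{rankone} are zero. Consequently $[V_p,t_{p'}]$ is finite for all $p$ and trivial for all but finitely many $p$. If $n$ is the order of $\prod_p[V_p,t_{p'}]$, then $t\in Z(V^n,1)$, where $V^n$ is open because $V$ is finitely generated. Thus $E_{h-1}$ is covered by the countably many subgroups $Z(V^n,1)$. By Baire's theorem, condition (b) of Proposition \ref{induction} holds for the ideal of finite normal subgroups of $B_h$. Hence $V=Y_h$ is finite.

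Finally, let $h=1$. Then $E_0=T_0$ is a pronilpotent group $A$, and $V=Y_1$ gives $V_p=[V_p,A_{p'}]$. Let $M$ be one of the spaces $M_p$, $\widetilde M_p$, and suppose that $\dim M\ge2$. Let $B$ be the finite group induced on $M$ by $A_{p'}$. Then $[M,B]=M$ and $C_M(B)=0$. We show that the set
$$\Omega=\{b\in B:\dim[M,b]\ge2\}$$
has size at least $|B|/8$. This is clear if $\Omega=B\setminus\{1\}$. Otherwise fix $b$ with $\dim[M,b]=1$. The elements $c$ with $[M,c]\le[M,b]$ form a proper subgroup of $B$, and so do the elements $c$ with $C_M(c)\ge C_M(b)$. At least a quarter of the elements of a finite group lie outside the union of two proper subgroups. For such an element $c$, either $c\in\Omega$, or $c-1$ and $b-1$ have rank one, distinct images and distinct kernels. In the latter case $c-b$ has rank two, so $cb^{-1}\in\Omega$. Hence $2|\Omega|\ge|B|/4$.

The map $t\mapsto t_{p'}$ is an epimorphism from $A$ onto $A_{p'}$. So the set of $t\in A$ with $\dim[M,t_{p'}]\ge2$ has Haar measure at least $1/8$. The first part of \eqref{rankone} now gives $\dim\widetilde M_p\le1$ for all $p$. The second part, together with Fatou's lemma, gives $\dim M_p\le1$ for all but finitely many $p$. Thus $V$ is virtually procyclic, and the proof is complete.
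\end{proof}

\end{document}
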